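\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\R{\mathbb{R}}
\newcommand\Gam{\mathbf{\Gamma}}
\newcommand\Lam{\mathbf{\Lambda}}
\newcommand\bS{\mathbf{\Sigma}}
\newcommand\bP{\mathbf{\Pi}}
\newcommand\bD{\mathbf{\Delta}}
\newcommand\bd{\boldsymbol{\delta}}
\newcommand\D{\mathbf{D}}
\newcommand\U{\mathcal{U}}
\newcommand\N{\mathcal{N}}
\newcommand\E{\mathcal{E}}
\newcommand\otp{\operatorname{otp}}

\title{The least $\Gam_{2n+1,m}$-unreachable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

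\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $e_0(k)=k$ and $e_{n+1}(k)=\omega^{\omega^{e_n(k)}}$. We show under $AD$ that the least cardinal which is not the length of a sequence of distinct $\Gam_{2n+1,m}$-sets is $\aleph_{e_n(m+1)+1}$. This is also the value of the ordinals $a_{2n+1,m}$ and $b_{2n+1,m}$, which refutes a conjecture of Sargsyan. The method proves two conjectures of Levinson at every projective level. No pointclass properly contained in $\bD^1_{2n+1}$ reaches $\bd^1_{2n+1}$, and every uncountable successor cardinal below $\aleph_{\varepsilon_0}$ is the least unreachable cardinal of some pointclass.
\end{abstract}

\section{Introduction}

Our base theory is $ZF+AD+DC$, and pointclasses are closed under continuous preimages. In this setting the complexity of a pointclass can be measured by the lengths of its wellordered subfamilies.

\begin{definition}
An ordinal $\lambda$ is $\Gam$-reachable if there is an injection of $\lambda$ into $\Gam$, and $\Gam$-unreachable otherwise. Write $h(\Gam)$ for the least $\Gam$-unreachable cardinal.
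\end{definition}

Harrington \cite{Ha} showed that $\omega_1$ is unreachable for each level of the Borel hierarchy. Hjorth \cite{Hj96} (for $n=0$) and Sargsyan \cite{Sa22} proved $h(\bS^1_{2n+2})=\bd^1_{2n+2}$, and inductive-like pointclasses in $L(\R)$ are treated in \cite{LNS}. Levinson \cite{Le} took up the following pointclasses, which for $l=2n+1$ lie between $\bS^1_{2n+2}$ and $\bD^1_{2n+3}$. Let $s_m=(\omega_1,\dots,\omega_m)$ list the first $m$ uniform indiscernibles.

\begin{definition}
For $l,k\geq1$, $\Gam_{l,m,k}$ consists of the sets
\[
\{y\in\R: M_{l-1}(y,x_0)\models\psi(y,x_0,s_m)\},
\]
where $x_0\in\R$ and $\psi$ is $\Sigma_k$. Let $\Gam_{l,m}=\bigcup_k\Gam_{l,m,k}$, and let $a_{l,m}$ be the supremum of the lengths of prewellorderings in $\Gam_{l,m}$.
\end{definition}

\begin{definition}
For a complete iterate $P$ of $M_l(x)$ with least Woodin cardinal $\delta_P$, put $\gamma^P_{m,k}=\sup(Hull^P_k(s_m)\cap\delta_P)$. Let
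\[
b_{l,m,k}=\sup_{x\in\R}\pi_{M_l(x),\infty}\big(\gamma^{M_l(x)}_{m,k}\big)
\qquad\text{and}\qquad b_{l,m}=\sup_k b_{l,m,k},
\]
where $\pi_{M_l(x),\infty}$ maps $M_l(x)$ into the direct limit of its countable iterates.
\end{definition}

\begin{theorem}[Hjorth \cite{Hj01}]\label{hjorth}
$a_{1,m}=b_{1,m}=\aleph_{m+2}$.
\end{theorem}

\begin{theorem}[Levinson \cite{Le}]\label{levinson}
$b_{2n+1,m,k+1}$ is $\Gam_{2n+1,m,k}$-unreachable. Hence $a_{2n+1,m}\leq b_{2n+1,m}$, and $h(\Gam_{1,m})=\aleph_{m+2}$.
\end{theorem}

For $n>0$ this does not locate $h(\Gam_{2n+1,m})$ among the alephs. Sargsyan \cite{Sa13} showed that $\sup_m a_{2n+1,m}$ is the cardinal predecessor of $\bd^1_{2n+3}$, but the individual values are left open in \cite{Sa13} and \cite{Le}. We compute all of them. Define ordinals
\[
e_0(k)=k,\qquad e_{n+1}(k)=\omega^{\omega^{e_n(k)}}.
\]
In this notation Jackson's computation of the projective ordinals reads $\bd^1_{2n+1}=\aleph_{e_n(0)+1}$ (see \cite{Ja10}).

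\begin{theorem}\label{main}
For all $n,m\in\omega$,
\[
h(\Gam_{2n+1,m})=a_{2n+1,m}=b_{2n+1,m}=\aleph_{e_n(m+1)+1}.
\]
\end{theorem}

For example, $h(\Gam_{3,m})=\aleph_{\omega^{\omega^{m+1}}+1}$. Sargsyan \cite{Sa13} conjectured that $a_{2n+1,0}=\bd^1_{2n+2}$, and \cite{Le} records the conjecture for $b_{2n+1,0}$. Both versions fail.

\begin{corollary}
If $n\geq1$, then $a_{2n+1,0}=b_{2n+1,0}>\bd^1_{2n+2}$. In particular $b_{3,0}=\aleph_{\omega^\omega+1}$, whereas $\bd^1_4=\aleph_{\omega+2}$.
\end{corollary}

Our upper bounds come from a criterion which applies to arbitrary nonselfdual pointclasses. By a measure we mean a countably complete ultrafilter, possibly principal.

\begin{definition}
For a measure $\mu$ on $\bd^1_{2n+1}$, let $\Lam_\mu$ consist of the sets
\[
\lim\nolimits_\mu B_\alpha=\{x: x\in B_\alpha\text{ for $\mu$-almost every }\alpha\},
\]
where $\langle B_\alpha:\alpha<\bd^1_{2n+1}\rangle$ is a sequence of $\bD^1_{2n+1}$-sets.
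\end{definition}

\begin{theorem}\label{criterion}
Let $\mu$ be a measure on $\bd^1_{2n+1}$ with ultrapower map $j_\mu$, and let $\Gam$ be a nonselfdual pointclass. Then $j_\mu(\bd^1_{2n+1})$ is $\Gam$-reachable if and only if $\Lam_\mu\subseteq\Gam$.
\end{theorem}

The next two corollaries contain Conjectures 4.1 and 4.2 of \cite{Le}, which concern $\bD^1_3$ and the cardinals between $\bd^1_4$ and $\bd^1_6$, respectively.\footnote{Gandy--Harrington forcing for $\Sigma^1_3$ is developed in the recent preprint \cite{CMSS}. We have not been able to compare its results with ours in full, and claim no priority for the case $n=1$ of Corollary \ref{conj1}.}

\begin{corollary}\label{conj1}
If $\Gam\subsetneq\bD^1_{2n+1}$, then $\bd^1_{2n+1}$ is $\Gam$-unreachable.
\end{corollary}

\begin{corollary}\label{conj2}
Every cardinal below $\aleph_{\varepsilon_0}=\sup_n\bd^1_n$ of uncountable cofinality is $h(\Gam)$ for some nonselfdual pointclass $\Gam$.
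\end{corollary}

Unlike the proofs in \cite{Hj96,Sa22,LNS,Le}, the proof of Theorem \ref{criterion} uses no mice. It runs Martin's partition game with an extra move, as in the good code uniformization of \cite{Ch}, using a coding of functions tailored to a given set in $\Lam_\mu$. Theorem \ref{main} then needs two further steps. The first follows the classes $\Lam_\mu$ through two game quantifiers. Here we adapt an argument of Kechris and Woodin \cite{KW}, in the form used by Zhu \cite{Zh} at the third level. The second computes the relevant ultrapowers of $\bd^1_{2n+1}$. Such a computation is due to Jackson and Khafizov \cite{JK} below $\bd^1_5$, and the general pattern appears in \cite{JL} under a canonicity assumption. Our proof uses Jackson's method of descending through Martin trees, with the Milner--Rado theorem in place of a count of descriptions.

\section{Background and Notation}

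When $n$ is fixed, $\delta$, $\bS$, $\bP$, $\bD$ stand for $\bd^1_{2n+1}$, $\bS^1_{2n+1}$, $\bP^1_{2n+1}$, $\bD^1_{2n+1}$. Arithmetic is ordinal arithmetic, and finite sequences of ordinals are coded by G\"odel pairing. For $A\subseteq\R^2$, $\Game A$ is the set of $x$ such that player I wins the game with payoff $A_x$.

\subsubsection*{Pointclasses}

The following facts are standard (see \cite{Mo} and \cite{Ja10}).

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}[(a)]
\item $\delta$ is regular, and $\delta=\kappa^+$, where $\bS$ is the class of $\kappa$-Suslin sets. Both $\bD$ and $\bS$ are closed under unions of length less than $\delta$.
\item (Uniform coding lemma.) For any sequence $\langle Y_\alpha:\alpha<\delta\rangle$ of nonempty sets of reals, there is a sequence of nonempty $\bS$-sets $Z_\alpha\subseteq Y_\alpha$.
\item Nonselfdual pointclasses have universal sets. For any set $A$, the countable unions of continuous preimages of $A$ form a nonselfdual pointclass.
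\item (Kunen.) Every countably complete filter on an ordinal below $\Theta$ extends to a measure.
\end{enumerate}
\end{fact}

A \emph{resolution} of a set $P$ is a $\subseteq$-increasing sequence $\langle P^\gamma:\gamma<\delta\rangle$ of $\bD$-sets with union $P$, such that each $\bS$-subset of $P$ is contained in some $P^\gamma$.

\begin{lemma}\label{res}
Every set with a resolution is in $\bP$. For any $\delta$-sequence of $\bP$-sets there is a corresponding sequence of resolutions.
\end{lemma}
\begin{proof}
Suppose $P\notin\bP$ has a resolution. By Wadge's lemma a complete $\bS$-set $S$ equals $f^{-1}[P]$ for a continuous $f$. Then $f[S]\subseteq P^\gamma$ for some $\gamma$, so $S=f^{-1}[P^\gamma]\in\bD$, a contradiction.

Now let $P_\alpha\in\bP$ for $\alpha<\delta$. Let $\varphi$ be a regular $\bP$-norm on a universal $\bP$-set $U$, and choose nonempty $\bS$-sets $Z_\alpha$ of $U$-indices for $P_\alpha$. The set $L^\gamma_\alpha=\{x:\exists e\in Z_\alpha\ \varphi(e,x)<\gamma\}$ is in $\bS$, so $\varphi$ is bounded on $Z_\alpha\times L_\alpha^\gamma$. Hence for club many $\gamma$ we have $L^\gamma_\alpha=\{x:\forall e\in Z_\alpha\ \varphi(e,x)<\gamma\}$, and so $L^\gamma_\alpha\in\bD$. Those $L^\gamma_\alpha$ which lie in $\bD$, listed in order, are a resolution of $P_\alpha$.
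\end{proof}

Call $\Gam$ \emph{ample} if, for any finitely many sets in $\Gam$, the $\sigma$-algebra generated by their continuous preimages is contained in $\Gam$. By countable completeness each $\Lam_\mu$ is a $\sigma$-algebra, and so is ample.

\subsubsection*{Partition Properties and Ultrapowers}

A measure is \emph{small} if it lives on an ordinal below $\delta$. We apply ultrapower maps only to ordinals and to relations on ordinals. {\L}o\'s's theorem holds for such structures, and the maps commute with countable unions.

A \emph{good coding}, in the sense of Martin, assigns to each real $w$ a partial function $f_w$ from $\delta$ to $\delta$ so that:
\begin{enumerate}
\item every total function from $\delta$ to $\delta$ is some $f_w$;
\item $\{w:f_w(\xi)=\gamma\}\in\bD$ for all $\xi,\gamma<\delta$;
\item if $Z\in\bS$ and $f_w(\xi)$ is defined for all $w\in Z$, then $\sup_{w\in Z}f_w(\xi)<\delta$.
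\end{enumerate}

\begin{fact}[Kunen, Martin, Jackson]\label{jackson}\leavevmode
\begin{enumerate}[(a)]
\item There is a good coding.
\item $j_\nu(\delta)=\delta$ for every small measure $\nu$.
\item (The Martin tree.) There is a countable set $\N$ of small measures with the following property, where $\beta^*=\sup_{\nu\in\N}j_\nu(\beta)$. For every $H:\delta\to\delta$ there are a wellfounded tree $T$ on $\delta$ and a club $C\subseteq\delta$ such that $T\restriction\beta^*$ has rank greater than $H(\beta)$ for all $\beta\in C$.
\end{enumerate}
\end{fact}

This, together with the values of the $\bd^1_{2n+1}$, is all we take from Jackson's analysis. Full proofs for $n\leq1$, which suffice for our results on $\Gam_{3,m}$, are in \cite{Ja99}. For general $n$ these facts belong to the induction by which the projective ordinals are computed; see \cite{Ja88} and \cite{Ja10}.

In (c) we may assume that each $\beta\in C$, and hence $\beta^*$, is closed under pairing. Let $\Phi(\beta,\gamma')$ be the rank in $T\restriction\beta^*$ of the node coded by $\gamma'$. Then
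\begin{equation}\label{martin}
\forall\beta\in C\ \forall\gamma<H(\beta)\ \exists\gamma'<\beta^*\ \ \Phi(\beta,\gamma')=\gamma.
\end{equation}

Given a good coding and $\theta\leq\delta$, a \emph{$\theta$-game} is a game of the following form. Players I and II produce reals $a$ and $b$, and possibly further reals. Suppose there is a least $\xi<\omega\cdot\theta$ at which $f_a$ or $f_b$ is undefined. Then I loses if $f_a(\xi)$ is undefined, and II loses otherwise. If there is no such $\xi$, the play has the \emph{joint function}
\[
F(i)=\sup_{k<\omega}\max\{f_a(\omega\cdot i+k),f_b(\omega\cdot i+k)\}\qquad(i<\theta),
\]
and some further condition decides the winner.

\begin{lemma}[Martin]\label{game}
For every winning strategy in a $\theta$-game there is a club $C$ with the following property. If the opponent's code gives an increasing $f:\omega\cdot\theta\to C$, then the joint function exists and equals $i\mapsto\sup_kf(\omega\cdot i+k)$.
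\end{lemma}
\begin{proof}
The opponent's plays whose functions are defined and at most $\gamma$ at all $\eta\leq\xi$ form a $\bD$-set. The responses to these plays form a $\bS$-set of codes which are all defined at $\xi$. So their values at $\xi$ are bounded by some $g(\xi,\gamma)<\delta$. Let $C$ be the club of closure points of $g$. Against an increasing $f$ into $C$, the value of the response at $\xi$ is below $f(\xi+1)$.
\end{proof}

For $\theta<\delta$ and $F:\theta\to\delta$, put $F^-(i)=\sup F[i]$ for $i\leq\theta$. Let $X_\theta$ be the set of $F$ of the \emph{correct type}. This means that $F^-(i)<F(i)$ for all $i<\theta$, and that $F(i)=\sup_{k<\omega}g(i,k)$ for some function $g$ with $g(i,k)<F(i)$. Let $[C]^\theta$ consist of the $F\in X_\theta$ with range in $C$.

By the partition property, which follows from Lemma \ref{game}, the sets $[C]^\theta$ for $C$ club generate a $\delta$-complete ultrafilter $\U_\theta$ on $X_\theta$. Let $J(\theta)$ be the order type of the functions $K:X_\theta\to\delta$ modulo $\U_\theta$. Thus $J(0)=\delta$.

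\subsubsection*{Mice}

Complete iterates are nondropping iterates by countable trees below the least Woodin cardinal. Countable iteration maps fix $s_m$, and a complete iterate $P$ of $M_{l+1}(x)$ is $M_l(P|\delta_P)$. We use the following known facts, relativized to a real.

\begin{fact}\label{mice}\leavevmode
\begin{enumerate}[(a)]
\item (See \cite[\S2]{Le}.) Let $a\in M_l(z)$ be a real, or a premouse which is countable in $V$ and lies below any Woodin cardinal of $M_l(z)$. For each $\psi$, the relation $M_l(a)\models\psi(a,t,s_m)$, for $t\in a^{<\omega}$, is uniformly definable over $M_l(z)$ from $a$ and $s_m$.
\item (Neeman \cite{Ne}.) There is a formula $\chi$ such that the following holds for $M=M_{l+1}(x)$ and each $Col(\omega,\delta_M)$-name $\dot A\in M$ for a set of reals. If $M\models\chi(\dot A)$, then I has a strategy each of whose plays lies in $\pi(\dot A)[g]$, for some countable iteration map $\pi:M\to N$ and some $N$-generic $g$. Otherwise II has a strategy each of whose plays lies in some $N[g]\setminus\pi(\dot A)[g]$.
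\item (The internal direct limit \cite{SW,Sa13,MS}.) If $z$ computes $M_{l+1}^\#(x)$, there is a complete iterate $P$ of $M_{l+1}(x)$ such that $P|\delta_P$ is as in (a) and is definable in $M_l(z)$ from $x$, uniformly in $x$ and $z$.
\item (Pseudo-comparison \cite{SW,MS}.) Let $P,Q$ be complete iterates of $M_{l+1}(x)$, and let $S$ be the result of comparing them. If $y$ codes $P|\delta_P$ and $Q|\delta_Q$, then $S|\delta_S$ and the two comparison trees, apart possibly from their last branches, are uniformly definable in $M_l(x,y)$. Also $\delta_S\leq\omega_1^{M_l(x,y)}$.
\item (Martin--Steel; see \cite[Lemma 2.2]{Sa13}.) If $b,c$ are cofinal nondropping branches of $\mathcal T$ and $i_b(\zeta)=i_c(\zeta)<\delta(\mathcal T)$, then $i_b\restriction\zeta=i_c\restriction\zeta$.
\end{enumerate}
\end{fact}

By (a), a single mouse can evaluate countably many instances of finitely many formulas, so $\Gam_{l,m}$ is an ample pointclass. By the correctness of $M_{2n}$, $\bP^1_{2n+2}\subseteq\Gam_{2n+1,m}$. The next lemma is the Martin--Neeman characterization of these classes, with the number of indiscernibles kept fixed.

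\begin{lemma}\label{quantifier}
$\Gam_{l+1,m}=\Game\Gam_{l,m}$ for $l\geq1$.
\end{lemma}
\begin{proof}
We suppress real parameters. Let $A\in\Gam_{l,m}$ and $M=M_l(x)$. Each model $N[g]$ in Fact \ref{mice}(b) can be rearranged as $M_{l-1}$ of a real. By (a) it defines $A_x\cap N[g]$ from $x$ and $s_m$. Let $\dot A\in M$ be the canonical name given by this definition. Iteration maps fix $s_m$, so $\pi(\dot A)[g]=A_x\cap N[g]$. Thus $x\in\Game A$ if and only if $M\models\chi(\dot A)$, and $\Game A\in\Gam_{l+1,m}$.

Conversely, let $B=\{x:M_l(x)\models\psi(x,s_m)\}$. Complete iterates of $M_l(x)$ agree with it about $\psi(x,s_m)$. So by (a) and (c) there is $A\in\Gam_{l,m}$ such that $(x,z)\in A\leftrightarrow x\in B$ whenever $z$ computes $M_l^\#(x)$. Either player can ensure that the play computes $M_l^\#(x)$. Hence $B=\Game A$.
\end{proof}

\section{The Proof}

\subsubsection*{Reachability and Limits}

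Fix $n$ and a good coding $w\mapsto f_w$.

\begin{proof}[Proof of Theorem \ref{criterion}]
For $\zeta=[g]_\mu<j_\mu(\delta)$, let
\[
E_\zeta=\{w:f_w(\alpha)=g(\alpha)\text{ for $\mu$-almost every }\alpha\}.
\]
These sets are nonempty, pairwise disjoint and in $\Lam_\mu$. This proves one direction.

For the other, let $\langle A_\zeta:\zeta<j_\mu(\delta)\rangle$ be distinct sets in $\Gam$, let $U$ be universal for $\Gam$, and let $B=\lim_\mu B_\alpha\in\Lam_\mu$. For $a=\langle x,w_0,w_1\rangle$, define
\[
f'_a(\omega\cdot\alpha+k)\simeq
\begin{cases}
f_{w_1}(\omega\cdot\alpha+k)&\text{if }x\in B_\alpha,\\
f_{w_0}(\omega\cdot\alpha+k)&\text{if }x\notin B_\alpha.
\end{cases}
\]
Each $B_\alpha$ is in $\bD$, so $a\mapsto f'_a$ is again a good coding. Consider the $\delta$-game for this coding in which II plays an extra real $y$. If the joint function $F$ exists, II wins just in case $U_y=A_{[F]_\mu}$.

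Player I has no winning strategy. For given its club $C$ from Lemma \ref{game}, II can play a code for the enumeration of $C$. This determines $F$ in advance, so II can also play a suitable $y$. Thus II has a winning strategy $\tau$.

Let $c$ enumerate the club which Lemma \ref{game} gives for $\tau$. Choose $w_0,w_1$ so that, for $e<2$,
\[
f_{w_e}(\omega\cdot\alpha+k)=c(\omega\cdot(2\cdot\alpha+e)+k).
\]
Put $F_e(\alpha)=\sup_kf_{w_e}(\omega\cdot\alpha+k)$ and $\zeta_e=[F_e]_\mu$. Then $\zeta_0<\zeta_1$.

For every $x$, the function $f'_{\langle x,w_0,w_1\rangle}$ is increasing and takes values in the club. So when I plays $\langle x,w_0,w_1\rangle$ against $\tau$, the joint function has value $F_1(\alpha)$ if $x\in B_\alpha$, and $F_0(\alpha)$ otherwise. The real $y(x)$ played by $\tau$ depends continuously on $x$, and
\[
U_{y(x)}=A_{\zeta_1}\ \text{ if }x\in B,\qquad U_{y(x)}=A_{\zeta_0}\ \text{ if }x\notin B.
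\]
If there is $z\in A_{\zeta_1}\setminus A_{\zeta_0}$, then $B=\{x:(y(x),z)\in U\}\in\Gam$. Otherwise there is $z\in A_{\zeta_0}\setminus A_{\zeta_1}$, and we argue in the same way with $\langle x,w_1,w_0\rangle$.
\end{proof}

\begin{lemma}\label{bounded}\leavevmode
\begin{enumerate}[(a)]
\item If $B\in\Lam_\mu$, there is no $j_\mu(\delta)$-sequence of distinct continuous preimages of $B$.
\item $\bD$ is closed under limits along small measures.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Fact \ref{basic}(c), $B$ lies in a nonselfdual $\Gam\subseteq\Lam_\mu$. Since $\Lam_\mu$ is selfdual, $\Lam_\mu\not\subseteq\Gam$. Apply Theorem \ref{criterion}.

(b) If $\nu$ is small, then $j_\nu(\delta)=\delta$ is reachable for both $\bS$ and $\bP$. So $\Lam_\nu\subseteq\bS\cap\bP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj1}]
Take $B\in\bD\setminus\Gam$. By Wadge's lemma every set in $\Gam$ is a continuous preimage of $\R\setminus B$. Apply Lemma \ref{bounded}(a) with $\mu$ principal.
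\end{proof}

\subsubsection*{Games and Differences}

\begin{definition}
$A\in\D_n(\theta)$ if there are $E\subseteq\theta$ and $\bP^1_{2n+1}$-sets $\langle P_\xi:\xi<\theta\rangle$ with empty intersection such that
\[
x\in A\longleftrightarrow\min\{\xi:x\notin P_\xi\}\in E.
\]
\end{definition}

\begin{definition}
A set $R\subseteq\R^2$ orders $\theta$ if there are $Y\subseteq\R$ and a surjection $\varphi:Y\to\theta$ such that $R(v,w)\leftrightarrow\varphi(v)\leq\varphi(w)$ for all $v,w\in Y$.
\end{definition}

No bound is placed on the complexity of $Y$. A set which orders $\theta$ also orders every smaller ordinal.

\begin{lemma}\label{orders}
Let $\Gam\supseteq\bP^1_{2n+2}$ be ample and let $R\in\Gam$.
\begin{enumerate}[(a)]
\item If $R$ orders $\theta<\bd^1_{2n+3}$, then $\Gam$ contains a prewellordering of length $\theta$.
\item There is a nonselfdual $\Gam'\subseteq\Gam$ such that $\D_{n+1}(\theta)\subseteq\Game\Gam'$ whenever $R$ orders $\theta<\bd^1_{2n+3}$.
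\item Suppose continuous preimages of $R$ order ordinals $\theta_k$, $k<\omega$, whose supremum is an infinite cardinal $\lambda$. Then a single set in $\Gam$ orders every ordinal below $\lambda^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), let $\varphi$ witness that $R$ orders $\theta$. By Fact \ref{basic} at level $n+1$, choose nonempty $\bS^1_{2n+3}$-sets $Z_\xi\subseteq\varphi^{-1}\{\xi\}$.

(a) The union of the $Z_\xi$ is the projection of some $V\in\bP^1_{2n+2}$. Order $V$ by setting $(v,t)\leq(w,t')$ if $R(v,w)$.

(b) Let $A\in\D_{n+1}(\theta)$ be given by $E$ and $\langle P_\xi\rangle$. The sets
\[
\bigcup_{\xi\in E}(\R\setminus P_\xi)\times Z_\xi\qquad\text{and}\qquad\bigcup_{\xi\in\theta\setminus E}(\R\setminus P_\xi)\times Z_\xi
\]
are projections of $\bP^1_{2n+2}$-sets $V_1$ and $V_2$. Given $x$, let I play $(v,t)$ and II play $(w,t')$. Player I wins if
\[
(x,v,t)\in V_1\ \wedge\ \big((x,w,t')\notin V_2\ \vee\ R(v,w)\big).
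\]
Let $\xi$ be least with $x\notin P_\xi$. If $\xi\in E$, then I wins by playing an element of $Z_\xi$ with a witness. Otherwise II wins in the same way. The payoff is a continuous preimage of one set in $\Gam$, built from $R$ and a complete $\bP^1_{2n+2}$-set. Fact \ref{basic}(c) supplies $\Gam'$.

(c) Concatenating the given orders, we get $R'\in\Gam$ which orders $\lambda$. Compare finite sequences of reals by the Kleene--Brouwer rule, using $R'$ to compare entries. This relation is in $\Gam$, and it orders the Kleene--Brouwer order type of each wellfounded tree on $\lambda$. These order types are cofinal in $\lambda^+$.
\end{proof}

The next proof follows the stability argument of \cite{KW} and \cite{Zh}.

\begin{lemma}\label{first}
Let $\mu$ be a measure on $\delta=\bd^1_{2n+1}$ with $\rho=j_\mu(\delta)<\bd^1_{2n+3}$. Then $\Game\Lam_\mu\subseteq\D_{n+1}(\rho)$.
\end{lemma}
\begin{proof}
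Let $A=\lim_\mu A^\alpha\subseteq\R^2$ with $A^\alpha\in\bD$. Put $z'\prec_{x,\alpha}z$ if $z\leq_Tz'$ and every strategy recursive in $z$, for either player, is defeated in the game $A^\alpha_x$ by a play recursive in $z'$. For each $\alpha$ this is a $\bD$-relation of $(x,z',z)$. Call $z$ \emph{$x$-stable} if for no $\alpha$ is there an infinite $\prec_{x,\alpha}$-descending sequence starting at $z$. If $z\leq_Tz'$, then $z''\prec_{x,\alpha}z'$ implies $z''\prec_{x,\alpha}z$. So the $x$-stable reals are closed upwards under $\leq_T$.

\begin{claim}
For each $x$ there is an $x$-stable real.
\end{claim}
\begin{proof}
Otherwise let $\alpha(z)$ be the least witness that $z$ is not $x$-stable. Then $z\leq_Tz'$ implies $\alpha(z)\leq\alpha(z')$. Let I play $a,a'$ and II play $b,b'$, and let $z$ be the join of these reals. Player I wins if the play $a\oplus b$ is in $A_x^{\alpha(z)}$.

Let $\sigma$ be a winning strategy for one of the players, and put $\alpha=\alpha(\sigma)$. Take an infinite $\prec_{x,\alpha}$-descending sequence $\sigma,z_1,z_2,\dots$. Then $\alpha(z_1)=\alpha$. Let the opponent play $\sigma$ as his second real. This induces a strategy for the game $A^\alpha_x$ which is recursive in $\sigma$, and so is defeated by a play recursive in $z_1$. The resulting join $z$ satisfies $\sigma\leq_Tz\leq_Tz_1$. Hence $\alpha(z)=\alpha$, and $\sigma$ has lost.
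\end{proof}

We next assign ranks. Write a universal $\bS$-set as $p[T]$, with $T$ on $\omega\times\kappa$ and $\kappa^+=\delta$. Choose nonempty $\bS$-sets $Z_\alpha$ of indices for $\{(x,z',z):z'\prec_{x,\alpha}z\}$. For $e\in Z_\alpha$, let $T(e,x,z)$ be the tree which searches for a descending sequence $z,z_1,z_2,\dots$ together with branches of $T$ witnessing each step. A node of length $l$ gives, for $1\leq i\leq l$, the first $l-i+1$ entries of $z_i$ and of the $i$th branch.

When these trees are wellfounded, let $r_\alpha(x,z)<\delta$ be the least of their ranks as $e$ ranges over $Z_\alpha$. If $z'\prec_{x,\alpha}z$, then $T(e,x,z')$ embeds into the part of $T(e,x,z)$ extending a node of length one. So $r_\alpha(x,z')<r_\alpha(x,z)$. By induction on $\gamma$, the condition that a given node has rank at most $\gamma$ in $T(e,x,z)$ is $\bD$. Hence $\{(x,z):r_\alpha(x,z)\leq\gamma\}\in\bS$.

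For $x$-stable $z$, let $r(x,z)=[\alpha\mapsto r_\alpha(x,z)]_\mu<\rho$. Apply Fact \ref{basic}(a) and Lemma \ref{bounded}(b) at level $n+1$. They show that $A$ and each set $\{(x,z):z\text{ is $x$-stable and }r(x,z)\leq\xi\}$ are in $\bD^1_{2n+3}$.

Any $x$-stable $z$ which minimizes $r(x,z)$ computes a winning strategy in $A_x$ for one of the players. If not, take $z'\geq_Tz$ which computes plays defeating all strategies recursive in $z$. By countable completeness $z'\prec_{x,\alpha}z$ for almost every $\alpha$, and so $r(x,z')<r(x,z)$.

Let $S_\xi$ be the set of $x$ for which some $x$-stable $z$ has $r(x,z)\leq\xi$. Define $S'_\xi$ in the same way, requiring also that $z$ computes no winning strategy for II in $A_x$. Both sets are $\bS^1_{2n+3}$. If $\xi$ is least with $x\in S_\xi$, then I wins $A_x$ exactly when $x\in S'_\xi$. So the complements of $S'_0,S_0,S'_1,S_1,\dots$ witness that $\Game A\in\D_{n+1}(\rho)$.
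\end{proof}

\begin{definition}
A monomial is a product $\kappa_1\cdots\kappa_r$ of uncountable successor cardinals $\kappa_1\geq\dots\geq\kappa_r$, the empty product being $1$. A polynomial is a finite nonincreasing sum of monomials, the empty sum being $0$. Let $\iota(p)$ be the order type of the set of polynomials below $p$.
\end{definition}

Since $\kappa_1\cdots\kappa_r=\omega^{\kappa_1+\dots+\kappa_r}$, the polynomials are the ordinals whose Cantor normal forms consist of monomials. The uncountable successor cardinals below $\aleph_{\alpha+1}$ have order type $\alpha$. So the monomials below it have order type $\omega^\alpha$, and
\begin{equation}\label{count}
\iota(\aleph_{\alpha+1})=\omega^{\omega^\alpha}.
\end{equation}
In particular there are only countably many polynomials below $\delta$.

Every monomial $\eta<\delta$ carries a measure all of whose measure one sets have order type $\eta$. For a successor cardinal, apply Fact \ref{basic}(d) to the filter of sets whose complements have smaller cardinality. For $\kappa\cdot\eta'$, give $Y$ measure one if for almost every $a<\eta'$, for almost every $b<\kappa$, $\kappa\cdot a+b\in Y$.

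A polynomial $p<\delta$ is divided into consecutive intervals by its monomials. Fix such measures $\nu^p_1,\dots,\nu^p_r$ on these intervals. For $F:p\to\delta$, let $\alpha_p(F)$ code the tuple $([F]_{\nu^p_1},\dots,[F]_{\nu^p_r})$. By Fact \ref{jackson}(b), $\alpha_p(F)<\delta$. Let $\mu_p$ be the image of $\U_p$ under $\alpha_p$. This is a measure on $\delta$, and $j_{\mu_p}(\delta)\leq J(p)$.

\begin{lemma}\label{second}
If $0<p<\delta$ is a polynomial, then $\Game\D_n(\omega\cdot p)\subseteq\Lam_{\mu_p}$.
\end{lemma}
\begin{proof}
Let $A\subseteq\R^2$ be given by $E$ and $\langle P_\xi:\xi<\omega\cdot p\rangle$. Say $\xi$ \emph{belongs to} II if $\xi\in E$, and to I otherwise. Thus a play is lost by the owner of its first failure. Fix resolutions $\langle P^\gamma_\xi\rangle$.

Let $Q_{\xi,\gamma}$ be the $\bP$-set of pairs $(x,\sigma)$ such that $\sigma$ is a strategy for the owner of $\xi$ and every play $z$ by $\sigma$ satisfies
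\[
(x,z)\in\bigcap_{\eta<\xi}P^\gamma_\eta\ \longrightarrow\ (x,z)\in P_\xi.
\]
By Lemma \ref{res}, fix resolutions $\langle Q^{\gamma'}_{\xi,\gamma}\rangle$. Consider the pairs $(x,z)\in\bigcap_{\eta<\xi}P_\eta^\gamma$ such that $z$ is a play by some $\sigma$ with $(x,\sigma)\in Q_{\xi,\gamma}^{\gamma'}$. They form a $\bS$-subset of $P_\xi$, so they lie in $P_\xi^{g(\xi,\gamma,\gamma')}$ for some least $g(\xi,\gamma,\gamma')<\delta$.

Call $\beta$ \emph{good} for $(x,\sigma)$ if
\begin{enumerate}
\item $\omega\cdot p<\beta<\delta$ and $\beta$ is closed under $g$, and
\item for every $\xi$ belonging to the player of $\sigma$ and every $\gamma<\beta$, there is $\gamma'<\beta$ with $(x,\sigma)\in Q^{\gamma'}_{\xi,\gamma}$.
\end{enumerate}
For fixed $\beta$ this is a $\bD$-condition. If $\sigma$ is winning in $A_x$, then $(x,\sigma)\in Q_{\xi,\gamma}$ for all relevant $\xi$ and all $\gamma$. In that case club many $\beta$ are good for $(x,\sigma)$.

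Suppose $\alpha=\alpha_p(F)$ with $F\in X_p$. Put $x\in B^{\rm I}_\alpha$ if there is a strategy $\sigma$ for I such that, for each $l$, $F(i)$ is good for $(x,\sigma)$ for $\nu^p_l$-almost every $i$. Define $B^{\rm II}_\alpha$ likewise. For other $\alpha$ let both sets be empty. These sets do not depend on the choice of $F$, and they are in $\bS$ by Lemma \ref{bounded}(b).

\begin{claim}
$B^{\rm I}_\alpha\cap B^{\rm II}_\alpha=\emptyset$.
\end{claim}
\begin{proof}
Suppose $\sigma$ and $\tau$ witness that $x$ lies in both, and let $z$ be the play of $\sigma$ against $\tau$. The set of $i$ such that $F(i)$ is good for both $(x,\sigma)$ and $(x,\tau)$ has order type $p$. Enumerate it as $\langle i_\zeta:\zeta<p\rangle$.

We show by induction on $\xi=\omega\cdot\zeta+k$ that there is $\gamma<F(i_\zeta)$ with $(x,z)\in\bigcap_{\eta<\xi}P^\gamma_\eta$. If $k=0$, take $\gamma=F^-(i_\zeta)$. To pass from $k$ to $k+1$, use that $F(i_\zeta)$ is good for the strategy of the owner of $\xi$ and is closed under $g$. Thus $(x,z)$ lies in every $P_\xi$, which is impossible.
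\end{proof}

By Lemma \ref{res}, choose resolutions of the complements of the sets $B_\alpha^{\rm II}$. Let $B_\alpha$ be the first set in the $\alpha$th resolution which contains $B^{\rm I}_\alpha$. If I wins $A_x$, then $x\in B^{\rm I}_\alpha$ for $\mu_p$-almost every $\alpha$, and similarly for II. Hence $\Game A=\lim_{\mu_p}B_\alpha$.
\end{proof}

\begin{lemma}\label{lower}
If $q<\delta$ is a polynomial, some set in $\Game\D_n(\omega\cdot q+2)$ orders $j_{\mu_q}(\delta)$.
\end{lemma}
\begin{proof}
Given reals $v,w$, consider the $q$-game in which, if the joint function $F$ exists, I wins just in case
\begin{equation}\label{compare}
f_v(\alpha_q(F))\text{ and }f_w(\alpha_q(F))\text{ are defined, and }f_v(\alpha_q(F))\leq f_w(\alpha_q(F)).
\end{equation}
Suppose $f_v$ and $f_w$ are total, and let $C$ be the club of Lemma \ref{game} for a winning strategy. Every $F\in X_q$ whose values are limit points of $C$ is the joint function of a play by this strategy. So I wins if and only if $[f_v]_{\mu_q}\leq[f_w]_{\mu_q}$.

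It remains to see that the payoff is in $\D_n(\omega\cdot q+2)$. The conditions ``$f_a(\xi)$ is defined'' and ``$f_b(\xi)$ is defined'' have resolutions, so they are $\bP$. Listed alternately they give the first $\omega\cdot q$ sets. The next set is the set $P$ of $(v,w,a,b)$ such that $F$ exists and (\ref{compare}) holds. The last set is empty.

To see that $P\in\bP$, let $P^\gamma$ be the part of $P$ on which $f_a$ and $f_b$ map $\omega\cdot q$ into $\gamma$, and both $\alpha_q(F)$ and $f_w(\alpha_q(F))$ are below $\gamma$. This is in $\bD$ by Fact \ref{basic}(a) and Lemma \ref{bounded}(b). On a $\bS$-subset of $P$, the values of $f_a$ and $f_b$ on $\omega\cdot q$ are bounded below $\delta$. So $\alpha_q(F)$ is bounded, by Fact \ref{jackson}(b). For each possible value of $\alpha_q(F)$, the values of $f_w$ there are bounded as well. Thus the $P^\gamma$ form a resolution.
\end{proof}

\subsubsection*{The Ultrapowers of $\delta$}

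\begin{theorem}\label{cardinals}
For every polynomial $p<\delta=\bd^1_{2n+1}$,
\[
j_{\mu_p}(\delta)=J(p)=\aleph_{e_n(0)+\iota(p)+1}.
\]
\end{theorem}

The lower bound will follow from the preceding lemmas. The upper bound needs three more.

Let $\E$ be the countable set of finite compositions of the maps $j_\nu$, $\nu\in\N$, including the identity. Each $j\in\E$ fixes $\delta$. Write $j(j_\nu)$ for the function $j(j_\nu\restriction\delta):\delta\to\delta$. Let $f$ be a function from an ordinal below $\delta$ into $\delta$. Applying $j$ to the identity $j_\nu(f(a))=j_\nu(f)(j_\nu(a))$ gives
\begin{equation}\label{commute}
j(j_\nu)\big(j(f)(d)\big)=(j\circ j_\nu)(f)\big(j(j_\nu)(d)\big).
\end{equation}

Given $K:X_\theta\to\delta$ and $j\in\E$, consider the least $d\leq j(\theta)$ such that $d=j(\theta)$ or $K(F)<j(F)(d)$. By $\delta$-completeness it is the same for almost every $F$. Call it the \emph{$j$-height} of $K$.

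\begin{lemma}\label{descent}
Let $\theta<\delta$, $K_0:X_\theta\to\delta$ and $j_0\in\E$. There are $r<\omega$ and, for $i<r$, measures $\nu_{i+1}\in\N$ and functions $K_{i+1}:X_\theta\to\delta$ and $\Phi_i:\delta^2\to\delta$ with the following properties. Put $j_{i+1}=j_i\circ j_{\nu_{i+1}}$, and let $d_i$ be the $j_i$-height of $K_i$. Then
\begin{enumerate}[(a)]
\item $K_i(F)=j_i(\Phi_i)\big(j_i(F^-)(d_i),K_{i+1}(F)\big)$ for almost every $F$, for $i<r$;
\item $d_{i+1}<j_i(j_{\nu_{i+1}})(d_i)$ for $i<r$;
\item $K_r$ is almost everywhere constant.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe one step. Suppose $K$ has $j$-height $d$, and write $b(F)=j(F^-)(d)$.

\begin{claim}
There is $H:\delta\to\delta$ with $K(F)<j(H)(b(F))$ for almost every $F$.
\end{claim}
\begin{proof}
View elements of $X_{2\cdot\theta+1}$ as interleaved pairs $(G,F)\in X_{\theta+1}\times X_\theta$, with $F^-(i)<G(i)$ for $i\leq\theta$ and $G(i)<F(i)$ for $i<\theta$. Let $C$ be a club homogeneous for the statement $K(F)<j(G)(d)$. Let $H(\beta)$ be the $\omega$th element of $C$ above $\beta$, and let $C'\subseteq C$ be a club of closure points of $H$.

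Take $F\in[C']^\theta$ at which the value $d$ is attained, and write $F(i)=\sup_kg(i,k)$ as in the definition of the correct type. Put
\[
G_k(i)=H(\max\{F^-(i),g(i,k)\})\ \ (i<\theta),\qquad G_k(\theta)=H(\max\{F^-(\theta),K(F)\}).
\]
Each $(G_k,F)$ is an interleaved pair with values in $C$. If $d<j(\theta)$, then $K(F)<j(F)(d)=\sup_kj(G_k)(d)$. If $d=j(\theta)$, then $K(F)<j(G_0)(d)$. So the statement holds on the homogeneous side. Now apply it to $(H\circ F^-,F)$ for arbitrary $F\in[C']^\theta$.
\end{proof}

If $d=0$, then $K$ is bounded below $\delta$ almost everywhere. So it is almost everywhere constant, and we stop.

Otherwise take $C$ and $\Phi$ as in (\ref{martin}) for $H$. For $F\in[C]^\theta$ we have $b(F)\in j(C)$. Apply $j$ to (\ref{martin}) and take least witnesses. By countable completeness we obtain $K'$ and a single $\nu\in\N$ such that almost everywhere
\[
K(F)=j(\Phi)(b(F),K'(F))\qquad\text{and}\qquad K'(F)<j(j_\nu)(b(F)).
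\]
By (\ref{commute}), the last ordinal is $(j\circ j_\nu)(F^-)(j(j_\nu)(d))$. So the $(j\circ j_\nu)$-height of $K'$ is less than $j(j_\nu)(d)$. This completes the step.

If the process never stops, $DC$ gives an infinite sequence of measures and ordinals satisfying (b). We show there is no such sequence. Suppose $j_0=j_\nu\circ j'$. Choose functions representing all the $d_i$ in the ultrapower by $\nu$, and evaluate them at a point where all the inequalities hold. This gives a sequence satisfying (b) which starts with $j'$. So we may assume $j_0$ is the identity, and then that $d_0$ is as small as possible. Now do the same to $d_1,d_2,\dots$ in the ultrapower by $\nu_1$. Since $d_1<j_{\nu_1}(d_0)$, we get a sequence starting with the identity and an ordinal below $d_0$, a contradiction.
\end{proof}

In particular, every $K:X_\theta\to\delta$ is almost everywhere a function of finitely many ordinals $j(F^-)(d)$, with $j\in\E$ and $d\leq j(\theta)$.

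\begin{lemma}\label{reduce}
For every $\theta<\delta$ and $K:X_\theta\to\delta$, there are a polynomial $q\leq\theta$ and a map $\pi:X_\theta\to X_q$ carrying $\U_\theta$ to $\U_q$ such that $K$ factors through $\pi$ almost everywhere.
\end{lemma}
\begin{proof}
We begin with a fact about ordinals.

\begin{claim}
If $\eta<\delta$ is a power of $\omega$ but not a monomial, then $\eta$ is a countable union of sets of order type less than $\eta$.
\end{claim}
\begin{proof}
Use induction on $\eta$, and let $\kappa=|\eta|$. By the Milner--Rado theorem \cite{MR}, $\eta$ is a countable union of sets of order type less than $\kappa^\omega$. (Apply the theorem in $L[W]$, where $W$ wellorders $\kappa$ in type $\eta$.) So assume $\eta<\kappa^\omega$. Then $\eta=\kappa^k\cdot\eta'$, where $1\leq k<\omega$ and $\eta'<\kappa$ is a power of $\omega$.

Suppose $\kappa=\sup_{l<\omega}\kappa_l$ with each $\kappa_l<\kappa$. Then the sets $\{\kappa\cdot a+b<\eta:b<\kappa_l\}$ cover $\eta$, and have order types $\kappa_l\cdot\kappa^{k-1}\cdot\eta'<\eta$. Otherwise $\kappa$ is a successor cardinal, because $\delta<\aleph_{\omega_1}$. Then $\eta'$ is not a monomial. Decompose $\eta'$ by induction, and replace each of its points by the corresponding interval of length $\kappa^k$.
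\end{proof}

We prove the lemma by induction on $\theta$. It is trivial for polynomials. Otherwise write $\theta=\theta_0+\eta+\theta_1$, where $\eta$ is a term of the Cantor normal form which is not a monomial. By the claim, the middle interval is an increasing union of countably many sets of order type less than $\eta$. Adding the two outer intervals to each, we write $\theta$ as an increasing union of sets $Z_N$, $N<\omega$.

Let $k$ be such that $\eta\cdot k\leq\theta_1<\eta\cdot(k+1)$. Then $\otp(Z_N)<\theta_0+\eta\cdot(k+1)\leq\theta$, and the middle ordinal is a limit. Hence $\otp(Z_N)+\omega\leq\theta$.

Let $Y_N$ be the set of $i\leq\theta$ with $i=\sup\{\xi+1:\xi\in Z_N\cap i\}$. Let $Y'_N$ be the set of $i\in Z_N\cup\{\theta\}$ which belong to no $Y_M$. Such an $i$ is a limit ordinal in which every $Z_M$ is bounded. The sets $Y_N\cup Y_N'$ increase with $N$ and cover $\theta+1$.

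For $F\in X_\theta$, let $\pi_N(F)$ be the increasing enumeration of $F[Z_N]\cup F^-[Y'_N]$. Its length $t_N$ is independent of $F$, and $t_N\leq2\cdot\otp(Z_N)+1<\theta$.

We check that $\pi_N(F)$ has the correct type. Only the values $F^-(i)$ for $i\in Y_N'$ need attention. The enumeration is discontinuous there because $Z_N$ is bounded in $i$. Also $F^-(i)$ is the supremum of the smaller ordinals $\sup F[Z_M\cap i]$, $M<\omega$. So $\pi_N$ maps $[C]^\theta$ into $[C]^{t_N}$ for every club $C$, and therefore carries $\U_\theta$ to $\U_{t_N}$.

Finally, $\pi_N(F)$ determines $F^-\restriction(Y_N\cup Y'_N)$. Hence it determines $j(F^-)(d)$ whenever $d\in j(Y_N\cup Y_N')$. For given $j$ and $d\leq j(\theta)$ this holds for all large $N$. By Lemma \ref{descent}, $K$ factors almost everywhere through some $\pi_N$. Apply the induction hypothesis to $t_N$.
\end{proof}

\begin{lemma}\label{step}
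Let $0<\theta<\delta$, and let $\lambda\geq\delta$ be a cardinal. Suppose $J(q)\leq\lambda$ for every polynomial $q<\theta$, and $j_\nu(\lambda)=\lambda$ for every $\nu\in\N$. Then $J(\theta)\leq\lambda^+$.
\end{lemma}
\begin{proof}
We first show that $\Omega=\{(t,\zeta):t<\theta,\ \zeta<J(t)\}$ injects into $\lambda$. Let $t<\theta$, and let $s$ be a finite sequence of pairs $(j,d)$ with $j\in\E$ and $d\leq j(t)$. Let $b_s(F)$ code the corresponding ordinals $j(F^-)(d)$. Let $A_{t,s}\subseteq J(t)$ consist of the classes of functions which factor through $b_s$. By Lemma \ref{descent} these sets cover $J(t)$. By Lemma \ref{reduce} applied to $b_s$, the order type of $A_{t,s}$ is at most $J(q)$ for some polynomial $q\leq t$. The pairs $(t,s)$ form a wellorderable set of size at most $\delta$. So the increasing enumerations of the $A_{t,s}$ give the injection. Identify $\Omega$ with a subset of $\lambda$.

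\begin{claim}
For each $\nu\in\N$, there are at most $\lambda$ classes of functions $K:X_\theta\to\delta$ with $K(F)<j_\nu(F^-(\theta))$ almost everywhere.
\end{claim}
\begin{proof}
Apply Lemma \ref{descent} to such a $K$ with $j_0=j_\nu$. Then $d_0<j_\nu(\theta)$. Write $j_i=j_\nu\circ j_i'$. Represent the $d_i$, and the constant value of $K_r$, in the ultrapower by $\nu$ by functions $\xi\mapsto d_i(\xi)$ and $\xi\mapsto c(\xi)$. For almost every $\xi$ we have $t_\xi:=d_0(\xi)<\theta$. By (b) and induction on $i$, also $d_i(\xi)\leq j_i'(t_\xi)$. Hence $j'_i(F^-)(d_i(\xi))$ depends only on $F\restriction t_\xi$.

So the recursion in (a), carried out with $j_i'$, $d_i(\xi)$ and $c(\xi)$, defines a function $K^\xi:X_{t_\xi}\to\delta$. By {\L}o\'s's theorem,
\[
K(F)=[\xi\mapsto K^\xi(F\restriction t_\xi)]_\nu\qquad\text{for almost every }F.
\]
The function $\xi\mapsto(t_\xi,[K^\xi])\in\Omega$ represents an ordinal below $j_\nu(\lambda)=\lambda$. This ordinal determines the class of $K$, since $\U_\theta$ is $\delta$-complete and restriction carries $\U_\theta$ to each $\U_t$. Map each class to the least ordinal obtainable from it in this way.
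\end{proof}

Now fix $L:X_\theta\to\delta$. The first claim in the proof of Lemma \ref{descent}, with $j$ the identity, gives an increasing $H$ with $L(F)<H(F^-(\theta))$ almost everywhere. Take $\Phi$ as in (\ref{martin}) for $H$. Each function below $L$ is almost everywhere equal to $F\mapsto\Phi(F^-(\theta),K(F))$, for some $\nu\in\N$ and some $K$ as in the claim. So $[L]$ has at most $\lambda$ predecessors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cardinals}]
First note that $\operatorname{cof}(j_\mu(\delta))\geq\delta$ for every measure $\mu$ on $\delta$. Indeed, given fewer than $\delta$ ordinals below $j_\mu(\delta)$, Fact \ref{basic} yields a $\bS$-set of codes of total functions which includes a representative of each. These functions are pointwise bounded below $\delta$.

We argue by induction on $p$. The case $p=0$ is trivial. For $p>0$ let
\[
\lambda=\sup\{J(q):q<p\text{ is a polynomial}\}=\aleph_{e_n(0)+\iota(p)}.
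\]
By (\ref{count}), $\lambda<\bd^1_{2n+3}$.

Every successor cardinal in $[\delta,\lambda]$ is some $j_{\mu_q}(\delta)$, so it has cofinality at least $\delta$. Every limit cardinal in this interval has cofinality $\omega$. Hence for small $\nu$, the map $j_\nu$ is continuous at all these cardinals. Moreover $j_\nu(\delta)=\delta$, and if $j_\nu(\kappa)=\kappa$ then $j_\nu$ maps $\kappa^+$ into itself. By induction $j_\nu(\lambda)=\lambda$. Lemma \ref{step} gives $j_{\mu_p}(\delta)\leq J(p)\leq\lambda^+$.

For the reverse inequality, note that $\omega\cdot q+2\leq\omega\cdot p$ for $q<p$. By Lemmas \ref{second} and \ref{lower}, each $j_{\mu_q}(\delta)$ with $q<p$ is ordered by a set in $\Lam_{\mu_p}$. The join of these countably many sets is in $\Lam_{\mu_p}$. Also $\bP^1_{2n+2}\subseteq\Game\D_n(2)\subseteq\Lam_{\mu_p}$. By Lemma \ref{orders}(c) and (a), $\Lam_{\mu_p}$ contains a prewellordering of length $\lambda$. Applying Lemma \ref{bounded}(a) to its initial segments gives $|j_{\mu_p}(\delta)|>\lambda$.
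\end{proof}

\begin{proof}[Proof of Corollary \ref{conj2}]
Such a cardinal is a successor $\lambda^+$, and lies in $[\bd^1_{2n+1},\bd^1_{2n+3})$ for some $n$. By (\ref{count}) and Theorem \ref{cardinals}, $\lambda^+=j_\mu(\delta)$ for some $\mu=\mu_p$. Let $[g]_\mu=\lambda$, and put
\[
B=\{(v,w):f_v(\alpha)=f_w(\alpha)<g(\alpha)\text{ for $\mu$-almost every }\alpha\}\in\Lam_\mu.
\]
Choose a nonselfdual $\Gam\subseteq\Lam_\mu$ containing $B$. The sets $E_\zeta$, $\zeta<\lambda$, from the proof of Theorem \ref{criterion} are sections of $B$. So $\lambda$ is $\Gam$-reachable. By Theorem \ref{criterion}, $\lambda^+$ is not.
\end{proof}

\subsubsection*{The Pointclasses $\Gam_{2n+1,m}$}

Fix $m$ and let $\rho_n=\aleph_{e_n(m+1)+1}$. Note that $\bd^1_{2n+1}<\rho_n<\bd^1_{2n+3}$.

\begin{lemma}\label{induction}
For every $n$:
\begin{enumerate}[(a)]
\item there is a measure $\mu$ on $\bd^1_{2n+1}$ with $j_\mu(\bd^1_{2n+1})=\rho_n$ and $\Gam_{2n+1,m}\subseteq\Lam_\mu$;
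\item a single set in $\Gam_{2n+1,m}$ orders every ordinal below $\rho_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=0$, take $\mu=\mu_{m+1}$, the $(m+1)$-fold product of the club measure on $\omega_1$. Then $j_\mu(\omega_1)=\aleph_{m+2}$. By indiscernibility, $L[y]\models\psi(y,s_m)$ if and only if
\[
L_{\alpha_m}[y]\models\psi(y,\alpha_0,\dots,\alpha_{m-1})
\]
for almost all $\alpha_0<\dots<\alpha_m<\omega_1$. The displayed condition is Borel in $y$, which gives (a). By Theorem \ref{hjorth}, a set in $\Gam_{1,m}$ orders $\aleph_{m+1}$. Lemma \ref{orders}(c) gives (b).

Assume the lemma for $n$, witnessed by $\mu$ and $R$. The measures $\mu_p$ now refer to $\bd^1_{2n+3}$. The cardinal $\rho_n$ is a polynomial, and $\omega\cdot\rho_n=\rho_n$. By Lemmas \ref{quantifier}, \ref{first} and \ref{second},
\[
\Gam_{2n+3,m}=\Game\Game\Gam_{2n+1,m}\subseteq\Game\Game\Lam_\mu\subseteq\Game\D_{n+1}(\rho_n)\subseteq\Lam_{\mu_{\rho_n}}.
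\]
By (\ref{count}), $\iota(\rho_n)=e_{n+1}(m+1)$. This is a power of $\omega$ greater than $e_{n+1}(0)$, so $e_{n+1}(0)+\iota(\rho_n)=e_{n+1}(m+1)$. Theorem \ref{cardinals} gives $j_{\mu_{\rho_n}}(\bd^1_{2n+3})=\rho_{n+1}$. This proves (a).

For (b), let $\Gam'\subseteq\Gam_{2n+1,m}$ be given by Lemma \ref{orders}(b) for $R$. Then $\Game\Game\Gam'$ has a universal set, which lies in $\Gam_{2n+3,m}$. If $q<\rho_n$ is a polynomial, then $\omega\cdot q+2<\rho_n$. By Lemma \ref{lower}, $j_{\mu_q}(\bd^1_{2n+3})$ is ordered by a set in
\[
\Game\D_{n+1}(\omega\cdot q+2)\subseteq\Game\Game\Gam'.
\]
By Theorem \ref{cardinals}, these countably many ordinals have supremum $\aleph_{e_{n+1}(m+1)}$. Apply Lemma \ref{orders}(c) to the universal set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be as in Lemma \ref{induction}(a). The class $\Gam_{2n+1,m}$ consists of the continuous preimages of countably many of its members, one for each formula. Their join is in $\Lam_\mu$. By Lemma \ref{bounded}(a), $\rho_n$ is $\Gam_{2n+1,m}$-unreachable. By Lemmas \ref{induction}(b) and \ref{orders}(a), $\Gam_{2n+1,m}$ contains prewellorderings of every length below $\rho_n$. Since the initial segments of a prewellordering are distinct,
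\[
h(\Gam_{2n+1,m})=a_{2n+1,m}=\rho_n.
\]

Theorem \ref{levinson} gives $b_{2n+1,m}\geq\rho_n$. By Lemma \ref{orders}(a), no set in $\Gam_{2n+1,m}$ orders $\rho_n$. So the following claim completes the proof.

\begin{claim}
For $M=M_{2n+1}(x)$ and $k\geq1$, a set in $\Gam_{2n+1,m}$ orders $\pi_{M,\infty}(\gamma^M_{m,k})$.
\end{claim}
\begin{proof}
For a complete iterate $P$ of $M$, enumerate $Hull^P_k(s_m)\cap\delta_P$ as $\langle\zeta^P_i:i<\omega\rangle$, using a fixed list of Skolem terms with default value $0$. This sequence is uniformly definable over $P$ from $s_m$. So iteration maps preserve it and its supremum $\gamma^P_{m,k}$.

Let $Y$ be the set of codes of pairs $(P|\delta_P,\xi)$, where $P$ is a complete iterate of $M$ and $\xi<\gamma^P_{m,k}$. Sending such a code to $\pi_{P,\infty}(\xi)$ maps $Y$ onto $\pi_{M,\infty}(\gamma^M_{m,k})$. Let $v,w\in Y$ code $(P|\delta_P,\xi)$ and $(Q|\delta_Q,\xi')$, and let $S$ result from comparing $P$ with $Q$. It suffices to define $\pi_{P,S}(\xi)$ and $\pi_{Q,S}(\xi')$ over $N=M_{2n}(x,v,w)$, uniformly from $x$, $v$, $w$ and $s_m$.

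By Fact \ref{mice}(a) and (d), $N$ defines $\langle\zeta_i^P\rangle$, $\langle\zeta_i^S\rangle$ and the tree $\mathcal T$ from $P$ to $S$, except perhaps for its last branch. Suppose that branch is missing. Call a cofinal nondropping branch $c$ of $\mathcal T$ \emph{acceptable} if $i_c(\zeta^P_i)=\zeta^S_i$ for all $i$. We do not require its model to be wellfounded above $\delta(\mathcal T)=\delta_S$.

The true branch is acceptable. By $\Sigma^1_1$-absoluteness, there is an acceptable branch in any generic extension of $N$ in which $\mathcal T$, viewed as a tree on $P|\delta_P$, is countable. By Fact \ref{mice}(e), every acceptable $c$ has $i_c(\xi)=\pi_{P,S}(\xi)$. So $N$ defines $\pi_{P,S}(\xi)$ as the value forced by the collapse. The same applies to $Q$.
\end{proof}
This proves the theorem.
\end{proof}

\section{Open Problems}

Since $\aleph_{e_n(m+1)+1}$ is a successor cardinal, Theorem \ref{main} implies that both $h(\Gam_{2n+1,m,k})$ and $b_{2n+1,m,k}$ take this value for all sufficiently large $k$. We have not kept track of how large $k$ must be.

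\begin{question}
For $n\geq1$, what are $h(\Gam_{2n+1,m,k})$ and $b_{2n+1,m,k}$ for small $k$?
\end{question}

Theorem \ref{criterion} applies to cardinals which are ultrapowers of a cardinal with a good coding. By Theorem \ref{cardinals} these include all uncountable successor cardinals below $\aleph_{\varepsilon_0}$. We do not know how far its consequences extend.

\begin{question}
Is every uncountable successor cardinal below $\Theta$ equal to $h(\Gam)$ for some pointclass $\Gam$?
\end{question}

\end{document}
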